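\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\e}{\epsilon}
\newcommand{\fe}[1]{\varphi_{e#1}}
\newcommand{\fn}[1]{\varphi_{\nu #1}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\begin{center}
{\Large\bf Two Flavon Doublets and the Smallest Group for\\[2mm]
Mass Hierarchies with Maximal Atmospheric Mixing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We present supersymmetric models in which two flavon doublets generate the fermion mass
hierarchies and mixing angles in powers of one parameter, the Cabibbo angle $\lambda_c$.
The smallest has a flavour group of order 16. With every allowed operator included, in the
superpotential and in the K\"ahler potential, it gives $\theta_{23}=\pi/4+O(\lambda_c^2)$,
$\theta_{13}=O(\lambda_c)$, $\theta_{12}=\pi/4+O(\lambda_c)$, hierarchical charged leptons and a
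normal neutrino hierarchy with $\Delta m^2_{21}/\Delta m^2_{31}=O(\lambda_c^3)$. We prove that,
for flavons aligned by symmetry and generic coefficients, no smaller group combines such mass
hierarchies with a maximal $\theta_{23}$. A group of order 32 also gives the observed size of the
electron mass. One of order 48, with the same two flavons, accounts for the sizes of all charged
fermion masses and for the Wolfenstein form of the quark mixing matrix, with no enhancement of the
Cabibbo angle. In each model the vacuum is unique up to the symmetry.
\end{abstract}

\section{Introduction}

With the JUNO measurement \cite{juno}, global fits favour the normal ordering of neutrino masses
at a nominal $3.8\sigma$. For this ordering they give \cite{fit}
\begin{equation}
\theta_{12}=(33.4\pm0.35)^\circ,\quad \theta_{23}=(47.6^{+1.0}_{-1.4})^\circ,\quad
\theta_{13}=(8.55\pm0.11)^\circ,\quad r\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{31}}\approx0.030,
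\end{equation}
with a Dirac phase $\delta$ close to $\pi$. In terms of $\lambda_c\approx0.225$, the atmospheric
angle is maximal within $\lambda_c^2$, while $\theta_{13}$ and $\pi/4-\theta_{12}$ are of order
$\lambda_c$. One would like to obtain these numbers and the charged fermion hierarchies from the
breaking of one small group.

Feruglio and Lin \cite{FL} showed that the flavons responsible for a maximal $\theta_{23}$ can also
produce the charged lepton hierarchy, with no Froggatt--Nielsen $U(1)$ \cite{FN}. Their group is
$S_3\times Z_3$, of order 18, with three flavon multiplets. For quarks it becomes
$S_3\times Z_3\times Z_3'$, of order 54, with four. The model gives
$\theta_{23}=\pi/4+O(\lambda_c^2)$. It also gives $\theta_{13}=O(\lambda_c^2)$ and
$|V_{us}|=O(\lambda_c^2)$, which are too small, and it leaves $r$ of order one. The authors asked
for a minimal group, with few flavons, that describes the main features of the spectrum.

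Later models removed some of these defects by enlarging the group. Meloni \cite{meloni} obtained
realistic $\theta_{13}$, $r$ and $|V_{us}|$ from $S_3\times Z_3\times Z_6$, of order 108, but had
to tune $m_\mu/m_\tau$ and one quark mixing angle. The $D_4\times Z_5$ model of Hagedorn and
Ziegler \cite{HZ} keeps a natural charged lepton hierarchy and fixes all vacuum expectation values
(VEVs), but has inverted ordering and a small $\theta_{13}$. Models based on
$A_4\times Z_3\times Z_4$ \cite{lin} and on $S_4\times Z_3\times Z_{16}$ with CP \cite{FHZ} have
$\theta_{13}=O(\lambda_c)$, but adjust $r$ and place $\sin^2\theta_{12}$ near $1/3$. The $D_{14}$
model of ref.~\cite{HM} needs a continuous symmetry for the quark masses. Cyclic groups can
reproduce the hierarchies \cite{GSV}, but cannot single out $\theta_{23}=\pi/4$. Minimal groups for
other textures, and minimal structures with non-maximal $\theta_{23}$, were studied in
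refs.~\cite{ACL,FV}.

In this paper we use a family of groups $G_n$ of order $16n$, broken by just two flavon doublets
with VEVs of size $\e\Lambda$. Here $\Lambda$ is the cutoff and $\e\approx\lambda_c$. For every $n$
we find a normal hierarchy and
\begin{equation}\label{main}
\theta_{23}=\frac\pi4+O(\e^2),\quad \theta_{13}\sim\e,\quad
\Big|\theta_{12}-\frac\pi4\Big|\sim\e,\quad r\sim\e^3,\quad \frac{m_\mu}{m_\tau}\sim\e^2,
\end{equation}
where $\sim$ gives the leading power for generic coefficients. The group $G_1$ has
$m_e/m_\tau\sim\e^3$, and we prove that its order, 16, is the smallest possible under the
conditions of section 2. The group $G_2$ gives the realistic $m_e/m_\tau\sim\e^5$. The group $G_3$
describes the quarks as well, with $(|V_{us}|,|V_{cb}|,|V_{ub}|)\sim(\e,\e^2,\e^3)$. It is smaller
than the full groups of refs.~\cite{FL,meloni}, has half as many flavon multiplets, and needs none
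of their tunings. We know of no earlier model that obtains a maximal $\theta_{23}$ and all these
hierarchies from so small a group, or from two flavons.

Several ingredients are borrowed. The hierarchy from successive powers of an aligned doublet is the
idea of ref.~\cite{FL}. Maximal mixing between two axes of a doublet appears in the $D_4$ model of
ref.~\cite{GL}. We use driving fields \cite{AF} and a single dominant right-handed neutrino
\cite{king}. Bimaximal mixing with corrections of order $\lambda_c$ was advocated, for instance, in
ref.~\cite{AFM}. Like ref.~\cite{FL}, we explain orders of magnitude. Constructions with very few
parameters \cite{LS,NPP} predict more numbers, but rest on larger symmetries.

\section{A problem with small groups}

We first show that a group with fewer than 16 elements is not enough. Let $G$ be finite, and
consider supersymmetric models with the following properties.
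\begin{itemize}
\item[(a)] The Higgs doublets $h_{u,d}$ are in one-dimensional representations. The three families
$l$, $e^c$ are in arbitrary representations. There may be any number of right-handed neutrinos,
with an invertible mass matrix.
\item[(b)] There may be any number of irreducible flavons, with VEVs $\e\Lambda x_i$. Each $x_i$ is
an eigenvector, with non-degenerate eigenvalue, of some element of $G$. Corrections that a
$G$-covariant redefinition of the flavons removes are allowed.
\item[(c)] All $G$-invariant Yukawa couplings, Majorana masses and Weinberg operators are present,
with one cutoff $\Lambda$ and generic complex coefficients. The K\"ahler metric is $1+O(\e)$.
\end{itemize}
Property (b) means that the flavon directions are fixed by the symmetry and are not adjustable.
Only finitely many coefficients affect the leading powers of $\e$, and ``generic'' means outside a
proper algebraic subset of their space. We ask that, for generic coefficients and $\e\to0$,
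\begin{equation}\label{cond}
\frac{m_\mu}{m_\tau}\to0,\qquad 0<\frac{m_e}{m_\tau}=O(\e^3),\qquad
\frac{m_{1,2}}{m_3}\to0,\qquad |U_{\tau3}|^2\to\frac12 .
\end{equation}
The exponent 3 is a mild demand. A $\theta_{13}$ that vanishes with $\e$ is $O(\e)$, and the
measured $m_e/m_\tau\approx3\times10^{-4}$ is far below $\theta_{13}^2\approx0.02$. Our claim is:
\begin{center}
\emph{A model with properties (a)--(c) can satisfy eq.~\eqref{cond} only if $|G|\ge16$.}
\end{center}

The K\"ahler corrections affect neither the leading powers nor the limits, so we drop them here.
Let $Y(\e)$ be the charged lepton Yukawa matrix, in $e^cYl\,h_d$, and $m_\nu(\e)$ the light
neutrino mass matrix. By eq.~\eqref{cond} the leading term of each has rank one. These terms select
two combinations $t\cdot l$ and $s\cdot l$, the limits of the left-handed $\tau$ and of $\nu_3$.
The direction of $t$ is a rational function of the coefficients in $Y$, and that of $s$ is a
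rational function of the independent coefficients in $m_\nu$. The last condition reads
$|t^\dagger s|^2=|t|^2|s|^2/2$.

Keep $t$ fixed and take an orthonormal basis with $t=(0,0,1)$. Then $s\propto(z_1,z_2,1)$ with
$|z_1|^2+|z_2|^2=1$. Acting with $\partial_c\partial_{\bar c}$, for any coefficient $c$ of $m_\nu$,
gives $|\partial_cz_1|^2+|\partial_cz_2|^2=0$. Hence $s$ does not depend on the coefficients, and
by the same argument neither does $t$. This has two consequences.

First, rescaling each irreducible summand of $l$ separately only redefines the coefficients. It
must therefore preserve the directions of $t$ and $s$, so each lies in a single summand. They are
neither orthogonal nor parallel, so they lie in the same summand $D$, and $\dim D\ge2$. In
particular $G$ is non-abelian. Also $Y(0)=0$, since otherwise its row space would be an invariant
line in $D$. The $\tau$ Yukawa coupling is thus $O(\e)$, and eq.~\eqref{cond} requires
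\begin{equation}\label{ye}
0<y_e=O(\e^4).
\end{equation}

Second, suppose that every $x_i$ is an eigenvector of the same $g\in G$. Acting with $g$ on the
VEVs multiplies each operator by a phase, which is again a redefinition of the coefficients. By
covariance this is equivalent to acting with $g$ on the leptons. Therefore:
\begin{equation}\label{common}
\text{if all $x_i$ are eigenvectors of $g$, so are $t$ and $s$.}
\end{equation}

We also need a lower bound on $y_e$. Let $H$ be the subgroup that fixes $x=(x_i)$. Call the
\emph{depth} of the vacuum the smallest $N$ such that, in every irreducible representation, the
values at $x$ of the polynomial covariants of degree at most $N$ span the $H$-invariant vectors.
The matrix $Y$ belongs to the space ${\cal Z}$ of $H$-invariant matrices. This space is spanned by
the values $Z_\alpha$ of homogeneous covariants of degrees $N_\alpha\le N$. Each comes with its own
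coefficient, $\partial Y/\partial c_\alpha=\e^{N_\alpha}Z_\alpha$. If $\det Y$ does not vanish
identically, its leading power of $\e$ is constant near a generic point, so
\begin{equation}
\e^{N_\alpha}\,{\rm tr}(Y^{-1}Z_\alpha)=\frac{\partial\ln\det Y}{\partial c_\alpha}=O(1).
\end{equation}
Since $(Y^{-1})^\dagger\in{\cal Z}$, this gives $Y^{-1}=O(\e^{-N})$. Equation~\eqref{ye} then
requires $N\ge4$.

The non-abelian groups of order below 16 are the dihedral groups $D_3=S_3$, $D_4$, $D_5$, $D_6$,
$D_7$, the group $A_4$, the quaternion group, and the dicyclic group $Q_6$ of order 12. We exclude
them in turn.

\emph{Dihedral groups.} All representations are real, and $h_u^2$ is invariant. The right-handed
neutrino mass matrix and the Weinberg operator are then non-singular at order $\e^0$. So is
$m_\nu(0)$ for generic coefficients, against eq.~\eqref{cond}.

\emph{The group $A_4$.} Here $l$ is a triplet. Since $Y(0)=0$, the $e^c$ are singlets. Each of them
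couples linearly to every triplet flavon, so a constant $t$ forces all triplet VEVs to be parallel.
By (b), their direction is an eigenvector of a $Z_3$ subgroup or of the whole $Z_2\times Z_2$. If
there are no triplet flavons, take any $Z_3$. Either subgroup acts on $l$ with three distinct
characters, and \eqref{common} makes $t$ and $s$ parallel or orthogonal.

\emph{The quaternion group and $Q_6$.} Here $D$ is a doublet. Every non-central element has two
distinct eigenvalues on each doublet, and we call its pair of eigendirections an axis. By
\eqref{common} there must be two doublet flavons $\varphi$, $\chi$ on different axes. We show that
this implies $N\le3$.

If $\varphi$ and $\chi$ are in the same representation, they span it. Every vector in its $j$-th
tensor power is then the value of a covariant of degree $j$. For the quaternion group this gives
$N\le2$. The group $Q_6$ has generators with $T^3=B^4=1$, $BTB^{-1}=T^{-1}$, and representations
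\begin{equation}
1_k:\ T=1,\ B=i^k\ \ (k=0,\dots,3);\qquad
2_k:\ T=\diag(\omega,\omega^2),\ B=i^k\sigma_1\ \ (k=0,1),
\end{equation}
with $\omega=e^{2\pi i/3}$. Its axes are $\{(1,0),(0,1)\}$ and the three pairs
$\{(1,\pm\omega^j)\}$. There are three cases.
\begin{itemize}
\item Both flavons are in $2_1$. Since $2_1\times2_1=1_0+1_2+2_0$ and
$2_1\times2_0=1_1+1_3+2_1$, we have $N\le3$.
\item Both are in $2_0$. The representations even under $B^2$ are spanned at degree 2. If all
flavons are even, the odd representations have no $H$-invariant vectors. Otherwise let $W$ be the
representation of an odd flavon. For odd $V$ the space ${\rm Hom}(W,V)$ is even, hence spanned at
degree 2, and applying it to that flavon spans $V$ at degree 3.
\item $\varphi\in2_0$ and $\chi\in2_1$. The singlets
$\eta_\pm=\varphi_1\chi_2\pm\varphi_2\chi_1$, in $1_1$ and $1_3$, are non-zero because the axes
differ. Then $\chi$ and $\eta_+\varphi$ span $2_1$, while $\varphi$ and $\eta_-\chi$ span $2_0$.
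Finally $1_2$ is reached by $\chi_1\chi_2$, unless this vanishes. In that case
$\varphi_1\varphi_2\neq0$, and $1_2$ is reached by $\varphi_1\chi_1^2+\varphi_2\chi_2^2$.
\end{itemize}
In all cases $N\le3$, which proves the claim. The next two sections show that the bound is
attained.

\section{A model based on the group $M_{16}$}

Since it costs no extra work, we treat together the groups
\begin{equation}
G_n=\langle A,S\ |\ A^{8n}=S^2=1,\ SAS=A^{4n+1}\rangle,\qquad |G_n|=16n .
\end{equation}
The first is $G_1=M_{16}=Z_8\rtimes Z_2$. The next are $G_2=Z_{16}\rtimes Z_2$ and
$G_3\cong M_{16}\times Z_3$. With $\zeta=e^{2\pi i/8n}$, there are $8n$ singlets and $2n$ doublets:
\begin{equation}
(j,\pm):\ A=\zeta^j,\ S=\pm1\ \ (j\text{ even});\qquad
2_j:\ A=\begin{pmatrix}\zeta^j&0\\0&\zeta^{j+4n}\end{pmatrix},\
S=\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \ (j\text{ odd}).
\end{equation}
We call the exponent of $\zeta$, modulo $8n$, the charge. The invariants are spanned by the neutral
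monomials added to their images under $S$. The central element $A^{4n}$ is $-1$ on doublets and
$+1$ on singlets, so every invariant contains an even number of doublets.

The fields are listed in table~\ref{fields}. There is one right-handed neutrino $\nu^c$. Each
right-handed charged fermion is a singlet $f^c_k$, labelled by an integer $0\le k\le n-1$. For
$M_{16}$ only $k=0$ occurs, and $f^c_0$ is invariant. As in ref.~\cite{FL}, there is a
flavour-blind $U(1)_R$, with $R=1$ for matter and $R=0$ for Higgs fields and flavons.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c||c|c|}
\hline
Field & $h_{u,d}$ & $l_1$ & $(l_2,l_3)$ & $f^c_k$ & $\nu^c$ & $\varphi_e$ & $\varphi_\nu$\\
\hline
$G_n$ & $(0,+)$ & $(2n,+)$ & $2_{2n+1}$ & $(2n-2-2k,\sigma)$ & $(2n,-)$ & $2_1$ & $2_{-1}$\\
\hline
\end{tabular}
\caption{Representations of the fields, with $\sigma=(-1)^{n+1}$.}\label{fields}
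\end{table}

In section 4 we show that, without loss of generality and to all orders,
\begin{equation}\label{vev}
\langle\varphi_e\rangle=\e\Lambda\,v\,(1,0),\qquad
\langle\varphi_\nu\rangle=\e\Lambda\,u\,(1,i),
\end{equation}
with $u$ and $v$ non-zero numbers of order one. These are eigenvectors of $A$ and of $AS$, as (b)
requires. A monomial with $p$ factors from $\varphi_e$ and $q$ from $\varphi_\nu$, of which
$\kappa$ in total are second components, has charge
\begin{equation}\label{rule}
p-q+4n\kappa .
\end{equation}
All selection rules below follow from this formula.

We start with the charged leptons. The products $f^c_kl_3$, $f^c_kl_2$ and $f^c_kl_1$ need flavon
monomials of charge $2k+1$, $2k+1+4n$ and $2k+2+4n$, respectively. The following operators are
allowed:
\begin{align}
w_e=h_d\,f^c_k\Big[\,&\frac{C_1}{\Lambda^{2k+4}}\,
l_1\big(\fe1^{2k+3}\fn2+\sigma\fe2^{2k+3}\fn1\big)
+\frac{C_2}{\Lambda^{2k+3}}\big(l_2\fe1^{2k+2}\fn2+\sigma\,l_3\fe2^{2k+2}\fn1\big)\nonumber\\
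&+\frac{C_3}{\Lambda^{2k+1}}\big(l_3\fe1^{2k+1}+\sigma\,l_2\fe2^{2k+1}\big)+\dots\Big].
\label{we}
\end{align}
In the vacuum they couple $l_1$, $l_2$, $l_3$ at orders $2k+4$, $2k+3$, $2k+1$. We must check that
nothing contributes earlier.

For the doublet, $p-q\equiv2k+1$ modulo $4n$. As $4n-2k-1\ge2k+3$, the only solution of degree below
$2k+3$ is $(p,q)=(2k+1,0)$. The only such monomial with a VEV is $\fe1^{2k+1}$, which couples to
$l_3$.

For $l_1$, $p-q\equiv2k+2$. The solutions of degree below $2k+4$ are $(2k+2,0)$ and, if $k=n-1$,
also $(0,2n)$. In the first case $\kappa$ is odd, so the monomial contains $\fe2$ and has no VEV. In
the second case $\kappa$ is even, and
\begin{equation}
\big\langle\fn1^{2n-\kappa}\fn2^{\kappa}+\sigma\,\fn2^{2n-\kappa}\fn1^{\kappa}\big\rangle
\propto i^\kappa\big[1+\sigma(-1)^n\big]=0 .
\end{equation}
This zero is what allows the depth to reach 4 in a group of order 16.

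For three right-handed fields with labels $k_1\ge k_2\ge k_3$, the Yukawa matrix is therefore
\begin{equation}\label{Y}
Y=\diag(\e^{2k_1},\e^{2k_2},\e^{2k_3})\,\big[C+O(\e^2)\big]\,\diag(\e^4,\e^3,\e),
\end{equation}
where the nine entries of $C$ are independent.

K\"ahler corrections can spoil the predictions of discrete symmetries \cite{CFRS}, so we include
them. The metric $K$ of the lepton doublets has $K_{12},K_{13}=O(\e)$. Its other entries differ
from those of the unit matrix by $O(\e^2)$, because they need an even number of flavons. We
normalize the fields by $l\to{\cal T}l$, with ${\cal T}$ upper triangular and
${\cal T}^\dagger K{\cal T}=1$. Then ${\cal T}-1$ has the same orders as $K-1$. Each column of $Y$
receives only multiples of more suppressed columns, so eq.~\eqref{Y} holds with the same $C$. For
the right-handed fields we choose the triangular transformation that adds to each row only the rows
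above it, with the same outcome.

A unitary rotation of the right-handed fields now makes $Y$ lower triangular. Its diagonal entries
are fixed by the norm of the third column, the minors of the last two columns, and the determinant.
Thus
\begin{equation}\label{tri}
Y=\diag(y_1,y_2,y_3)\begin{pmatrix}1&0&0\\x_{12}\e&1&0\\x_{13}\e^3&x_{23}\e^2&1\end{pmatrix},
\qquad (y_1,y_2,y_3)\sim(\e^{2k_1+4},\e^{2k_2+3},\e^{2k_3+1}).
\end{equation}
The $x_{ij}$ are of order one and unconstrained, as one sees by taking $C$ triangular. Up to
relative corrections $O(\e^2)$, the singular values are $|y_i|$ and the mass eigenstates are $Wl$,
with
\begin{equation}\label{W}
W=\begin{pmatrix}1&-x_{12}^*\e&(x_{12}x_{23}-x_{13})^*\e^3\\
x_{12}\e&1&-x_{23}^*\e^2\\ x_{13}\e^3&x_{23}\e^2&1\end{pmatrix}.
\end{equation}
For $(e^c,\mu^c,\tau^c)$ we choose
\begin{equation}\label{cl}
\begin{array}{lll}
G_1: & k=(0,0,0), & (y_e,y_\mu,y_\tau)\sim(\e^4,\e^3,\e),\\
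G_2: & k=(1,0,0), & (y_e,y_\mu,y_\tau)\sim(\e^6,\e^3,\e),\\
G_3: & k=(2,1,1), & (y_e,y_\mu,y_\tau)\sim(\e^8,\e^5,\e^3).
\end{array}
\end{equation}
In all cases $m_\mu/m_\tau\sim\e^2$. With $\e=\lambda_c$, the estimate $m_e/m_\tau\sim\e^3$ of $G_1$
is too large by a factor 40. The estimate $\e^5$ of $G_2$ and $G_3$ is right within about a factor 2.

We turn to the neutrinos. The products $\nu^c\nu^c$, $\nu^cl_1$ and $l_1l_1$ have charge $4n$, and
first appear with $\varphi_e\varphi_\nu$. The products of $\nu^c$ or $l_1$ with the lepton doublet
need $p-q\equiv-1$. Each has one operator of degree 1, and the next have degree 3. The square of the
doublet needs $p-q\equiv-2$, so it starts at degree 2. With
$\eta_\pm=\fe1\fn2\pm\fe2\fn1$ we have
\begin{align}
w_\nu={}&\frac{z_1}{\Lambda}\,\nu^c(l_3\fn1-l_2\fn2)h_u+\frac{z_2}{\Lambda^2}\,\nu^cl_1\eta_-h_u
+\frac{z_3}{2\Lambda}\,\nu^c\nu^c\eta_+\nonumber\\
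&+\frac{h_u^2}{\Lambda}\Big[\frac{z_4}{\Lambda}\,l_1(l_3\fn1+l_2\fn2)
+\frac{z_5}{2\Lambda^2}\,l_1^2\eta_+
+\frac{z_6}{\Lambda^2}\,(l_2^2+l_3^2)\fn1\fn2\Big]+\dots
\end{align}
Define $\nu_\pm=(l_3\pm il_2)/\sqrt2$, and absorb $u$, $v$ and numerical factors in the $z_i$. In
the vacuum,
\begin{equation}
w_\nu=\e\,\nu^c(z_1\nu_-+\e z_2l_1)h_u+\tfrac12\e^2z_3\Lambda\,\nu^c\nu^c
+\frac{h_u^2}{\Lambda}\big(\e z_4\,l_1\nu_++\tfrac12\e^2z_5\,l_1^2+\e^2z_6\,\nu_+\nu_-\big)+\dots
\end{equation}
The suppression of the Dirac coupling cancels against that of the Majorana mass, so the seesaw
dominates the Weinberg operators. Integrating out $\nu^c$, we find in the basis
$(l_1,\nu_+,\nu_-)$
\begin{equation}\label{mnu}
m_\nu=m_0\begin{pmatrix}a\e^2&b\e&c\e\\ b\e&d\e^2&f\e^2\\ c\e&f\e^2&1\end{pmatrix},
\qquad m_0=-\frac{z_1^2}{z_3}\frac{\langle h_u\rangle^2}{\Lambda}.
\end{equation}
Further operators change $m_0$ by a relative amount $O(\e^2)$, and $a,\dots,f$ by $O(\e^2)$, except
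for order-one contributions to $d$ and $f$. At leading order
\begin{equation}
c=\frac{z_2}{z_1},\qquad b=-\frac{z_3z_4}{z_1^2},\qquad a'\equiv a-c^2=-\frac{z_3z_5}{z_1^2},
\end{equation}
and $f$ depends linearly on $z_6$. These four quantities are thus independent. For $n\ge2$ the only
other operator quadratic in both the lepton doublet and the flavons is
$l_2l_3(\fn1^2+\fn2^2)$. It has no VEV, so at this stage $d=O(\e^2)$.

The flavour basis is reached by the transformation ${\cal T}W^\dagger$. Writing
$\nu'_\pm=(\nu_\tau\pm i\nu_\mu)/\sqrt2$, it has the form
\begin{equation}
l_1=\nu_e+\e(\alpha_+\nu'_++\alpha_-\nu'_-)+O(\e^2),\qquad
\nu_\pm=\nu'_\pm+\e\beta_\pm\nu_e+O(\e^2).
\end{equation}
Substitution shows that the form of eq.~\eqref{mnu} is preserved, with
\begin{equation}\label{shift}
b\to b,\qquad c\to c+\beta_-,\qquad a'\to a'+2b\beta_+,\qquad d\to d+2b\alpha_+,
\end{equation}
and a shift of order one in $f$. For a canonical K\"ahler potential,
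$\alpha_+=-ix_{12}^*/\sqrt2$ and $\beta_\pm=\mp ix_{12}/\sqrt2$. So $d$ is of order one for every
$n$. From now on the coefficients refer to the flavour basis.

The heaviest state has $m_3=|m_0|(1+O(\e^2))$. Solving $m_\nu g^*\propto g$ gives
\begin{equation}
\nu_3\propto g\cdot\nu=c\e\,\nu_e+(f+bc^*)\e^2\,\nu'_++\nu'_-\,,
\end{equation}
with relative corrections $O(\e^2)$. It follows that
\begin{equation}\label{res1}
\sin\theta_{13}=|c|\,\e+O(\e^3),\qquad
\sin^2\theta_{23}=\frac12-{\rm Re}(f+bc^*)\,\e^2+O(\e^4).
\end{equation}
On the plane $g\cdot\nu=0$ take the orthonormal basis $(1,O(\e^3),-c\e)$ and $(0,1,O(\e^2))$. There
the mass matrix $\mu$ and its square are
\begin{equation}
\frac{\mu}{m_0}=\begin{pmatrix}a'\e^2&b\e\\b\e&d\e^2\end{pmatrix},\qquad
\frac{\mu^\dagger\mu}{|m_0|^2}=|b|^2\e^2+
\begin{pmatrix}|a'|^2\e^4&\rho\,\e^3\\ \rho^*\e^3&|d|^2\e^4\end{pmatrix},
\qquad \rho=a'^*b+b^*d .
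\end{equation}
The two light states form a pseudo-Dirac pair, with
\begin{equation}\label{res2}
\frac{m_{1,2}}{m_3}=|b|\e+O(\e^2),\qquad r=2|\rho|\e^3+O(\e^5),\qquad
\cos2\theta_{12}=\frac{|d|^2-|a'|^2}{2|\rho|}\,\e+O(\e^3).
\end{equation}
Equations \eqref{cl}, \eqref{res1} and \eqref{res2} establish eq.~\eqref{main}. For $n=1$ they also
give all the conditions \eqref{cond}.

The sign of $\theta_{12}-\pi/4$ and the Dirac phase are not fixed. The eigenvectors above give
$\sqrt2\,|U_{\mu1}|=\big|\sin\theta_{12}-\e\cos\theta_{12}\,c\rho/|\rho|\big|+O(\e^2)$, so that
$\cos\delta=-{\rm Re}(c\rho)/|c\rho|+O(\e)$. Any $\delta$ can occur, including $\delta\approx\pi$.
The mass relevant to neutrinoless double beta decay is $m_{ee}\simeq|a|\e^2m_3$, a few meV.

As an illustration take $n\ge2$, a canonical K\"ahler potential, $\e=0.225$ and $x_{12}=-1.7i$. In
the superpotential let $b=1$, $c=-0.55$ and $a'=1.3$. Equation~\eqref{shift} gives $c=0.65$,
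$a'=-1.10$ and $d=2.40$. At leading order we obtain
\begin{equation}
\sin\theta_{13}=0.147,\qquad \sin^2\theta_{12}=0.303,\qquad r=0.030,\qquad \delta=\pi .
\end{equation}
The best-fit $\theta_{23}$ corresponds to ${\rm Re}(f+bc^*)=-0.9$. These numbers are not a fit, but
they show that the data need only coefficients of order one. The masses are about 10, 13 and 51 meV.
Their sum exceeds the strongest bound obtained in $\Lambda$CDM cosmology, 64 meV \cite{desi}, which
would favour a smaller $|b|$.

\section{Vacuum alignment}

We introduce four singlet driving fields with $R=2$:
\begin{equation}
X_e\in(4n-2,+),\qquad X_\nu\in(2,+),\qquad X_r\in(-2n,\sigma),\qquad X_0\in(0,+).
\end{equation}
With the Higgs and matter scalars at the origin, the most general superpotential is
\begin{equation}
w_d=X_eF_e+X_\nu F_\nu+X_rF_r+X_0(F_0-M^2).
\end{equation}
The mass $M$ is the only scale besides $\Lambda$, and we define $\e=M/\Lambda$. By eq.~\eqref{rule},
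\begin{equation}\label{F}
\begin{array}{ll}
F_e=g_1\,\fe1\fe2+\dots, & F_\nu=g_2\,(\fn1^2+\fn2^2)+\dots,\\[1mm]
F_r=P_e(\varphi_e)+P_\nu(\varphi_\nu)+\dots,\quad & F_0=g_0\,(\fe1\fn1+\fe2\fn2)+\dots
\end{array}
\end{equation}
The dots stand for terms with at least two more flavons. The forms $P_e$ and $P_\nu$ have degree
$2n$. They contain $\fe1^{2n}+\sigma\fe2^{2n}$ and $\fn1^{2n-1}\fn2+\sigma\fn2^{2n-1}\fn1$, so
generically they do not vanish at $(1,0)$, $(0,1)$ and at $(1,\pm i)$, respectively. For $n=1$ the
fields $X_e$ and $X_\nu$ are in the same representation, and each couples to both quadratic forms.
We then define them as the combinations for which eq.~\eqref{F} holds.

We first drop the dots. The conditions $F_e=F_\nu=0$ force $\varphi_e$ along $(1,0)$ or $(0,1)$, and
$\varphi_\nu$ along $(1,\pm i)$. For the choice in eq.~\eqref{vev}, the other two conditions are
\begin{equation}\label{uv}
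g_3v^{2n}+g_4u^{2n}=0,\qquad g_0\,uv=1,
\end{equation}
where $g_3=P_e(1,0)$ and $g_4=P_\nu(1,i)$. They have $4n$ solutions, all with $u$ and $v$ of order
one. The same holds for the other three choices, so there are $16n$ solutions in total.

Up to phases, $G_n$ acts on doublets through $1,\sigma_1,\sigma_2,\sigma_3$. An element that fixes a
solution has eigenvectors of both $\sigma_3$ and $\sigma_2$ among its own, so it is an even power of
$A$. Such an element fixes $\varphi_e$ only if it is the identity. Thus $G_n$ acts freely on the
$16n$ solutions, and they form a single orbit.

The solutions are non-degenerate. In the variables $\fe2$, $\fn2-i\fn1$, $\fe1$, $\fn1$, the
Jacobian of the four functions is block triangular. Its determinant is proportional to
$g_1v\cdot g_2u\cdot g_0g_3v^{2n}\neq0$.

We now restore all higher terms. After rescaling the flavons by $\e\Lambda$, they perturb the
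equations by a series in $\e^2$. By the implicit function theorem each solution has a unique
continuation, with relative corrections $O(\e^2)$. No further solution tends to the origin as
$\e\to0$. Indeed, if $|\varphi|/M$ stays bounded, the rescaled solution approaches those already
found. If it does not, $\varphi/|\varphi|$ accumulates at a common zero of the four leading forms.
There is no such zero, because eq.~\eqref{uv} with vanishing right-hand sides gives $u=v=0$.

Since the Jacobian is invertible, the flavon $F$-terms set all driving fields to zero, and all
flavons and driving fields are massive. Hence there is exactly one supersymmetric vacuum with small
VEVs, up to the symmetry, and it has no flat direction in this sector.

Finally, the corrections to the VEVs can be removed. Consider the invariant
$I=(\fe1\fn1+\fe2\fn2)/\Lambda^2$ and the covariants
\begin{equation}
\Phi_e=\frac{1}{\Lambda^2}\big(\fe2^2\fn1,\ \fe1^2\fn2\big)\in2_1,\qquad
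\Phi_\nu=\frac{1}{\Lambda^2}\big(\fe1\fn1^2,\ \fe2\fn2^2\big)\in2_{-1}.
\end{equation}
At the point \eqref{vev}, $I=uv\,\e^2$. The vectors $\Phi_e\propto(0,1)$ and $\Phi_\nu\propto(1,0)$
are of order $\e^3\Lambda$ and independent of $\varphi_e$ and $\varphi_\nu$, respectively. We can
therefore choose series $h_1,\dots,h_4$ such that
\begin{equation}
\varphi_e\to\varphi_e+I\,h_1(I)\,\varphi_e+h_2(I)\,\Phi_e,\qquad
\varphi_\nu\to\varphi_\nu+I\,h_3(I)\,\varphi_\nu+h_4(I)\,\Phi_\nu
\end{equation}
maps the point \eqref{vev} to the exact vacuum. This redefinition is covariant and invertible, and
it only shifts coefficients that were already arbitrary. The results of section 3 thus hold to all
orders. In particular the $M_{16}$ model has properties (a)--(c), and the bound of section 2 is
sharp.

\section{Quark masses and mixing angles}

The quarks need no new flavon. We let the left-handed doublets transform exactly like the leptons,
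$q_1\in(2n,+)$ and $(q_2,q_3)\in2_{2n+1}$. The right-handed quarks are again singlets $f^c_k$.
Equations \eqref{we}--\eqref{W} then apply to both quark sectors, K\"ahler corrections included.
Writing $\Delta x_{ij}=x^d_{ij}-x^u_{ij}$, the matrix $V=W_uW_d^\dagger$ has
\begin{equation}
V_{us}=\Delta x_{12}^*\,\e,\qquad V_{cb}=\Delta x_{23}^*\,\e^2,\qquad
V_{ub}=(\Delta x_{13}-x^u_{12}\Delta x_{23})^*\,\e^3,
\end{equation}
up to relative corrections $O(\e^2)$. This is the Wolfenstein form, with a generic phase. It holds
for all $n$ and all labels $k$, and so already for $M_{16}$. The Cabibbo angle is of first order
because it connects a singlet with a doublet.

The up-quark hierarchy requires $n=3$. We take $k=(2,1,0)$ for $(u^c,c^c,t^c)$. For
$(d^c,s^c,b^c)$ we take $k=(2,1,1)$, as for the charged leptons. Equation~\eqref{tri} gives
\begin{equation}
(y_u,y_c,y_t)\sim(\e^8,\e^5,\e),\qquad
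(y_d,y_s,y_b)\sim(y_e,y_\mu,y_\tau)\sim(\e^8,\e^5,\e^3).
\end{equation}
The role of the extra flavon of ref.~\cite{FL} is played here by $\varphi_e^2$. The ratio
$y_b/y_t\sim\e^2$ implies that $\tan\beta$ is a few.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
Quantity & Power & Data & Ratio & Quantity & Power & Data & Ratio\\
\hline
$m_\mu/m_\tau$ & $\e^2$ & $0.059$ & 1.2 & $|V_{us}|$ & $\e$ & $0.225$ & 1.0\\
$m_e/m_\tau$ & $\e^5$ & $2.8\times10^{-4}$ & 0.48 & $|V_{cb}|$ & $\e^2$ & $0.042$ & 0.83\\
$m_s/m_b$ & $\e^2$ & $0.019$ & 0.37 & $|V_{ub}|$ & $\e^3$ & $0.0037$ & 0.32\\
$m_d/m_b$ & $\e^5$ & $9.4\times10^{-4}$ & 1.6 & $\sin\theta_{13}$ & $\e$ & $0.149$ & 0.66\\
$m_c/m_t$ & $\e^4$ & $3.7\times10^{-3}$ & 1.4 & $\pi/4-\theta_{12}$ & $\e$ & $0.20$ & 0.90\\
$m_u/m_t$ & $\e^7$ & $7.3\times10^{-6}$ & 0.25 & $\theta_{23}-\pi/4$ & $\e^2$ & $0.046$ & 0.91\\
$r$ & $\e^3$ & $0.030$ & 2.6 & & & & \\
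\hline
\end{tabular}
\caption{The $G_3$ model and the data. ``Ratio'' is the measured value divided by the predicted
power at $\e=0.225$. Charged fermion data are at $M_Z$ \cite{AHS}; neutrino data are from
ref.~\cite{fit}.}\label{data}
\end{table}

Table~\ref{data} compares thirteen small numbers with the predicted powers of the one parameter
$\e$. All the ratios lie between $0.25$ and $2.6$. Running up to $\Lambda$ changes some of them by
tens of percent, which is immaterial at this level. The price for the Cabibbo angle is that the top
quark sits in a doublet, so its Yukawa coupling is of first order in $\e$. The high-scale value
$y_t\approx0.5$ needs a coefficient slightly above 2.

\section{Conclusion}

We have determined the smallest finite group that can give hierarchical charged leptons, a normal
neutrino hierarchy and maximal atmospheric mixing, in the sense of eq.~\eqref{cond}, from flavons
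aligned by symmetry and generic coefficients. Its order is 16, and $M_{16}$ attains it with two
flavon doublets. The model keeps the prediction $\theta_{23}=\pi/4+O(\lambda_c^2)$ of
ref.~\cite{FL}, while $\theta_{13}$, $\theta_{12}$ and $r$ come out with the observed sizes. The
same construction gives a realistic electron mass at order 32, and the whole pattern of quark and
lepton masses and mixing at order 48. The vacuum is unique, and the results include all higher
operators and K\"ahler corrections.

We have not shown that 32 and 48 are minimal for these more detailed patterns, and the models fix
powers of $\lambda_c$ but not their coefficients. They can still be tested. They require normal
ordering, two light neutrinos with masses of order $\lambda_cm_3\approx10$ meV, a value of $m_{ee}$
of a few meV, and a deviation of $\theta_{23}$ from $\pi/4$ of no more than a few degrees.

\end{document}
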